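# Resilience Results for Leaky Correlations: When Is the Partition Bound Tight?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties hold shares of a correlation, and a corrupt party learns a bounded number of arbitrary bits about both shares. We study how much leakage can be tolerated. Block, Maji and Nguyen showed that oblivious transfer (OT) is impossible once the leakage reaches the logarithm of the *simple partition number*, and that this bound is attained by inner-product correlations. We show that the bound can be exponentially loose. There is a correlation with $m$-bit shares for which it equals $m-O(\log m)$, while $\log m+O(1)$ bits of leakage already prevent OT. We then show that the bound is asymptotically exact for independent copies of *every* bilinear correlation. For this class we determine the whole region of tolerable leakage rates, a polygon whose sum-rate threshold is a noncommutative rank. Finally, we find the commitment capacity of every finite correlation under two-sided leakage. It is positive exactly when the leakage rates lie outside a region defined by Wyner's common variables.

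## I. Introduction

Secure two-party computation is often run from correlated randomness prepared in advance. Stored shares can leak, and the parties must then extract a secure resource from a damaged one. Ishai *et al.* [1] introduced this problem and showed that random OTs withstand a small constant fraction of leakage. Gupta *et al.* [2] found the exact threshold for random OTs, and showed that the inner-product correlation tolerates leakage of almost half a share. Block *et al.* [3], [4] obtained extractors with large output for inner products and for oblivious linear evaluation.

A general limit was given in [3]. Partition the support graph of the correlation into subgraphs whose components are complete bipartite graphs. Leaking the index of the relevant subgraph lets both parties compute a variable given which their shares are independent, and this rules out OT. The resulting *partition bound* is met by the inner-product extractors of [2], [3]. To our knowledge, it has remained open whether it gives the resilience of every correlation, and exact thresholds have been known only for particular ones.

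For commitment, the capacity without leakage was found in [5], [6]. Damgård *et al.* [7] allowed a cheater to reduce the noise of a binary symmetric channel, and Crépeau *et al.* [8] computed the capacity of that model. Wu *et al.* [9] studied commitment from noise without memoryless structure.

In this paper, we settle the question of tightness in the negative, and we identify two broad settings in which the partition attack is optimal.

### Contributions and outline

Section II defines the model and gives the asymptotic form of the partition bound. We then derive the following results:

- An exponential gap between the partition bound and the true resilience for OT (Section III).
- The resilience region of every bilinear correlation, achieved by a two-message protocol (Section IV).
- The commitment capacity of every finite correlation, for all leakage rates (Section V).

Section VI states what remains open. The longer proofs are in the appendices.

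### Notations and conventions

Logarithms are binary unless stated otherwise. We write $x^n=(x_1,\dots,x_n)$, and $X-W-Y$ for a Markov chain. Two laws are *$\epsilon$-close* if their total variation distance is at most $\epsilon$. A pair of sequences is *$\zeta$-typical* if its joint type differs from $P$ by at most $\zeta$ in each entry.

## II. Problem Definition and Outer Bound

A *correlation* is a law $P$ on a finite set $\mathcal X\times\mathcal Y$. Alice receives $X$ and Bob receives $Y$. They have private coins and may exchange any finite number of messages, which form the transcript $T$.

A *leakage of $\ell$ bits* is a possibly randomized map of the two shares with at most $2^\ell$ values. The corrupt party receives its value before the protocol starts. The map may depend on the protocol, but not on the inputs or coins. The *view* of that party consists of its share, the leakage, its input, its coins and $T$.

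In OT, Alice has bits $m_0,m_1$ and Bob has a bit $c$. As in [1]–[4], the parties follow the protocol. A protocol has *error $\epsilon$ against $(\ell_A,\ell_B)$* if:

1. Bob outputs $m_c$ with probability at least $1-\epsilon$, for all inputs.
2. For every leakage of $\ell_A$ bits and all $m_0,m_1$, Alice's views for $c=0$ and $c=1$ are $\epsilon$-close.
3. For every leakage of $\ell_B$ bits and all $c,m_c$, Bob's views for the two values of $m_{1-c}$ are $\epsilon$-close.

By averaging, these guarantees persist if the leakage map is drawn at random and shown to the corrupt party. A pair $(t_A,t_B)\ge0$ is *tolerable* if $n$ independent copies of $P$ admit protocols with error tending to zero against $(nt_A,nt_B)$.

A bipartite graph is *simple* if each of its components is complete bipartite. For $P$ uniform on the edges of a bipartite graph, $\operatorname{sp}(P)$ is the least number of simple subgraphs that partition the edges. The partition bound [3] says that OT is impossible against $\lceil\log\operatorname{sp}(P)\rceil$ bits of leakage to each party.

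### Outer bound to the tolerable rates

Let $\mathcal W(P)$ be the set of pairs $(t_A,t_B)$ such that
$$
I(W;Y|X)\le t_A,\qquad I(W;X|Y)\le t_B
$$
for some $W$ with $X-W-Y$. By Carathéodory's theorem, $W$ can be taken on an alphabet of bounded size, so this set is closed and convex.

**Theorem 1 (Outer bound).** *No pair in the interior of $\mathcal W(P)$ is tolerable.*

*Proof.* The proof is given in Appendix A. ∎

**Remarks.** Theorem 1 is the attack of [3] in asymptotic form. The set $\mathcal W(P)$ is a slice of the tension region of [10]. The least value of $t_A+t_B$ on it is Wyner's common information [11] minus $I(X;Y)$.

## III. An Exponential Gap in the Partition Bound

The partition attack makes the shares independent before any message is sent. A cheaper attack exists when the dependence between the shares cannot be used unless one party nearly reveals its share.

**Theorem 2 (Exponential gap).** *For every $m\ge30$ there is a correlation $P_m$ with $m$-bit shares, uniform on its support, such that*
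$$
\log\operatorname{sp}(P_m)\ \ge\ m-\log m-25,
$$
*while every OT protocol for $P_m$ has error greater than $1/6$ against $\lceil\log m\rceil+30$ bits of leakage to each party.*

*Proof.* Details are in Appendix B, and we outline them here. The support is a random bipartite graph. After any transcript, a share either belongs to a short list of likely values or is well spread. A short hash identifies it in the first case. If both shares are spread, the graph is pseudorandom on them and the outputs of the parties are nearly independent. The split into likely and unlikely values follows an idea of Impagliazzo and Rudich [12]. ∎

The gap persists for correlations that do give secure OT. A random OT is, up to relabeling, a pair of shares $(u,r)$ and $(v,s)$ that is uniform over $\mathbb F_2^4$ subject to $r+s=uv$.

**Corollary 1 (Resilience at every scale).** *Let $P_{m,k}$ consist of $P_m$ and $k$ independent random OTs. Then $\log\operatorname{sp}(P_{m,k})\ge m-\log m-25$. For each $t<1/2$, there are protocols with error tending to zero as $k\to\infty$ against $tk$ bits of leakage to each party. Every protocol has error greater than $1/6$ against $k+\lceil\log m\rceil+30$ bits.*

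*Proof.* Fixing the OT shares gives the graph of $P_m$ as an induced subgraph, and induced subgraphs of simple graphs are simple. This proves the first claim. The second follows from [2], or from Theorem 3 below, applied to the OTs alone.

For the third, leak also $v^k$ to Alice and $u^k$ to Bob. Either party then knows all the OT shares. These are independent of the shares of $P_m$, so Appendix B applies with them included in $T$. ∎

For example, $k=\lceil\log^2m\rceil$ gives resilience $\Theta(\log^2m)$ and a partition bound of order $m$.

## IV. Resilience Region of Bilinear Correlations

Let $B:\mathbb F_q^a\times\mathbb F_q^b\to\mathbb F_q^d$ be bilinear. In the correlation $P_B$, Alice receives $(u,r)$ and Bob receives $(v,s)$, where $u,v,r$ are independent and uniform and
$$
r+s=B(u,v).
$$
This class contains random OT, scalar and vector oblivious linear evaluation, inner products and matrix products.

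Call a pair of subspaces $(U,V)$ *isotropic* if $B(U,V)=0$. Let $\mathcal I(B)$ be the set of pairs that dominate, in both coordinates, a convex combination of the points
$$
\bigl((b-\dim V)\log q,\ (a-\dim U)\log q\bigr),\qquad (U,V)\text{ isotropic}.
$$

**Theorem 3 (Bilinear correlations).** *For every $B$ we have $\mathcal W(P_B)=\mathcal I(B)$. Every pair $(t_A,t_B)\ge0$ outside this region is tolerable, by a two-message protocol with running time polynomial in $n$ and error $O(n^{-1/8})$.*

*Proof.* Achievability is proved in Appendix C. It has three ingredients:

1. Sampling a few copies turns arbitrary leakage into memoryless leakage.
2. Each memoryless leakage has a *profile* of subspaces that stay hidden under random linear hashing. Outside $\mathcal I(B)$, any two profiles contain a pair of subspaces that is not isotropic.
3. The parties do not know the profiles, so they run one block for each possible pair and combine the blocks.

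For the converse, let $(U,V)$ be isotropic. Using fixed complements, write $u=u_0+u_1$ and $v=v_0+v_1$ with $u_1\in U$ and $v_1\in V$. Put
$$
z=r-B(u_1,v_0)=B(u_0,v)-s,\qquad W=(u_0,v_0,z). \tag{1}
$$
Given $W$, the two shares are functions of the independent variables $u_1$ and $v_1$. Moreover, $I(W;Y|X)=H(v_0)$ and $I(W;X|Y)=H(u_0)$. Hence $\mathcal I(B)\subseteq\mathcal W(P_B)$.

By achievability and Theorem 1, the interior of $\mathcal W(P_B)$ lies in $\mathcal I(B)$. Taking closures gives equality. ∎

Define
$$
\rho(B)=\min_{(U,V)\text{ isotropic}}(a+b-\dim U-\dim V),\qquad t^*(B)=\min\{t:(t,t)\in\mathcal I(B)\}.
$$
By [13], $\rho(B)$ is the noncommutative rank of the space of scalar forms $\varphi\circ B$, where $\varphi$ is linear.

**Corollary 2 (Asymptotic tightness).** *All pairs with $t_A+t_B<\rho(B)\log q$ are tolerable, and this fails for any larger constant. Moreover,*
$$
\lim_{n\to\infty}\frac1n\log\operatorname{sp}(P_B^{\otimes n})=t^*(B)=\sup\{t\ge 0:(t,t)\text{ is tolerable}\},
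$$
*with $\sup\emptyset=0$.*

*Proof.* Only the limit needs an argument. The values of $W$ in (1) partition the edges into complete bipartite graphs. Let $D=q^{\max(a-\dim U,\,b-\dim V)}$. Number the values of $u_0$, and those of $v_0$, by distinct residues modulo $D$. Color each part by the sum of its two numbers.

Two parts of the same color that share a vertex agree in one of $u_0,v_0$. They therefore agree in the other, and then in $z$. So each color class is simple, and $\operatorname{sp}(P_B)\le D$.

Apply this to the direct sum of $n$ copies of $B$, using isotropic pairs in the proportions that attain $t^*(B)$. This gives $\log\operatorname{sp}(P_B^{\otimes n})\le nt^*(B)+O(1)$. The matching lower bound follows from Theorem 3 and the partition bound. ∎

**Remarks.** For the cross product on $\mathbb F_q^3$, the only isotropic pairs with both spaces nonzero have $U=V$ a line. The threshold is therefore $t_A+t_B=3\log q$. Every scalar form of this map has rank at most two, so first reducing it to a fixed inner product reaches only $2\log q$.

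## V. Commitment Capacity under Leakage

The parties hold $n$ copies of an arbitrary $P$, and Alice commits interactively to a message of $\lfloor nR\rfloor$ bits. To open, she sends a message and a string, and Bob applies a test based on his view. A corrupt party may now deviate arbitrarily. The rate $R$ is achievable if, for some $\epsilon_n\to0$:

1. Honest openings are accepted with probability at least $1-\epsilon_n$.
2. With $nt_B$ bits of leakage, Bob's views before opening are $\epsilon_n$-close for any two messages.
3. With $nt_A$ bits of leakage, Alice produces accepted openings of two different messages with probability at most $\epsilon_n$.

The capacity is the supremum of the achievable rates. Let
$$
\Gamma(t)=\min\{I(W;X|Y):\ X-W-Y,\ I(W;Y|X)\le t\}.
$$

**Theorem 4 (Commitment capacity).** *The commitment capacity of every finite correlation is*
$$
\max\{\Gamma(t_A)-t_B,\ 0\}.
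$$
*In particular, it is positive if and only if $(t_A,t_B)\notin\mathcal W(P)$.*

*Proof.* The protocol uses the two rounds of hashing of [7], [8]. The main step is a bound, valid for every leakage, on the number of strings that Alice can open. The converse covers all interactive commit phases. See Appendix D. ∎

## VI. Comments and Discussion

### An explicit example

Theorem 2 uses only property (3) in Appendix B. For every constant $\delta'>0$, Li [14] constructs an explicit one-bit two-source extractor on $m$-bit strings with error $\delta'$ and min-entropy $\log K=O(\log m)$.

The indicator of a set of size at most $K$ is a difference of indicators of two sets with sizes in $[K,2K]$. So this extractor satisfies (3) with $\delta=18\delta'$. It gives an explicit correlation with $\log\operatorname{sp}\ge m-O(\log m)$ and resilience $O(\log m)$.

### Future line of work

Theorem 2 concerns the correlation as given, as does the bound of [3]. It does not decide whether $\mathcal W(P)$ is the OT threshold for arbitrarily many copies of a fixed nonbilinear $P$, and we leave this open. We also do not obtain a linear number of OTs, or exponentially small error, at the threshold of Theorem 3.

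## Appendix A. Basic Properties and Proof of Theorem 1

We use the following standard fact. If the data of the two parties are independent given some variable, they remain independent given that variable and the transcript.

**Lemma 1.** *Run an OT protocol of error $\epsilon$ on independent uniform inputs $M_0,M_1,C$, with output $\hat M$. Suppose that a variable $Z$ satisfies:*

*(i) The law of $(Z,M_0,M_1,C,\hat M)$ is $\eta$-close to a law $Q$ under which $(M_0,M_1)-Z-(C,\hat M)$.*

*(ii) Either party, when corrupt, can compute from its view a variable $\tilde Z$ such that $(\tilde Z,M_0,M_1,C)$ and $(Z,M_0,M_1,C)$ have $\tau$-close laws.*

*Then $5\epsilon+4\eta+6\tau\ge1$.*

*Proof.* Let $\phi_c(Z)$ be a most likely value of $M_c$ given $Z$ under $Q$. Let $D_c$ be the event $\phi_c(Z)\ne M_c$. The Markov chain gives
$$
Q(D_C)\le Q(\hat M\ne M_C)\le\epsilon+\eta,
$$
so $\Pr(D_C)\le\epsilon+2\eta$.

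With $\tilde Z$ in place of $Z$, Alice can decide $D_0$ and $D_1$ from her view. Bob's privacy therefore gives
$$
\Pr(D_{1-C})\le\Pr(D_C)+\epsilon+2\tau.
$$
Bob can guess $M_{1-C}$ by $\phi_{1-C}(\tilde Z)$. Alice's privacy therefore gives $\Pr(D_{1-C})\ge(1-\epsilon)/2-\tau$. Combining these bounds proves the lemma. ∎

The next lemma is channel simulation by rejection sampling; compare [15].

**Lemma 2.** *Let $E$ be a finite variable jointly distributed with $(X,Y)$. Suppose that $I(E;Y|X)<t$ or $I(E;Y|X)=0$. From $X^n$ and a random leakage of $nt$ bits, Alice can compute $\tilde E^n$ such that $(X^n,Y^n,\tilde E^n)$ is $o(1)$-close to $n$ independent copies of $(X,Y,E)$. The symmetric statement holds for Bob.*

*Proof.* In the second case Alice samples $E^n$ herself. Otherwise, fix $R$ with $I(E;Y|X)<R<t$. The random map contains, for each $x^n$, a list of $\lfloor2^{nt}\rfloor$ independent samples from $P(e^n|x^n)$.

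Put $\lambda(e^n)=P(e^n|x^n,y^n)/P(e^n|x^n)$. Accept each sample with probability $2^{-nR}\lambda\,\mathbf 1\{\lambda\le2^{nR}\}$. Leak the first accepted index, or $1$ if there is none.

An accepted sample has law $P(\cdot|x^n,y^n)$ conditioned on $\lambda\le2^{nR}$. By the law of large numbers, this event has conditional probability tending to one in probability. Since $R<t$, some sample is accepted with probability $1-o(1)$. ∎

*Proof of Theorem 1.* At an interior point, some $W$ satisfies both defining inequalities strictly. By Lemma 2, $Z=(W^n,T)$ satisfies Lemma 1 with $\eta=0$ and $\tau=o(1)$. Hence $\epsilon\ge1/5-o(1)$. ∎

## Appendix B. Proof of Theorem 2

*Construction.* Put
$$
N=2^m,\qquad \delta=10^{-3},\qquad K=8\cdot10^6\,m\le N. \tag{2}
$$
There is a map $G:[N]^2\to\{-1,1\}$ such that
$$
\Bigl|\sum_{x\in S,\ y\in S'}G(x,y)\Bigr|\le\delta K^2\qquad\text{whenever }|S|,|S'|\le K. \tag{3}
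$$
Indeed, for a uniformly random $G$, Hoeffding's inequality bounds the failure probability for one pair of sets by $2e^{-\delta^2K^2/2}=2e^{-4Km}$. There are at most $(N+1)^{2K}\le e^{2Km}$ pairs.

Consider weights $w:[N]\to[0,1/K]$ of total mass at most one. They form a polytope with extreme points $\mathbf 1_S/K$, $|S|\le K$. So any two such weights satisfy
$$
\Bigl|\sum_{x,y}w(x)w'(y)G(x,y)\Bigr|\le\delta. \tag{4}
$$
Let $P_m$ be uniform on $\{G=1\}$. Then
$$
P_m(x,y)=\frac{1+G(x,y)}{\nu N^2},
$$
where $|\nu-1|\le\delta$ by (4) with uniform weights.

*Partition number.* By (3), every complete bipartite subgraph has a side with fewer than $K$ vertices. Its number of edges is thus at most $K$ times its number of vertices. A simple subgraph therefore has at most $2KN$ edges. The whole graph has at least $(1-\delta)N^2/2$ edges, so
$$
\operatorname{sp}(P_m)\ge\frac{(1-\delta)N}{4K}\ge\frac{2^{m-25}}{m}.
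$$

*Near independence.* Fix a protocol and use uniform inputs. Let $\Pr_0$ be the law of its execution when $X$ and $Y$ are independent and uniform on $[N]$. The true law has density $(1+G(X,Y))/\nu$ with respect to $\Pr_0$. Under $\Pr_0$, the tuples $(X,M_0,M_1)$ and $(Y,C,\hat M)$ are independent given $T$.

Call $x$ *heavy* for a transcript $t$ if $\Pr_0(X=x\mid T=t)>1/K$. There are fewer than $K$ heavy values. Let $\hat X=X$ if $X$ is heavy for $T$, and let $\hat X=*$ otherwise. Define $\hat Y$ in the same way, and put
$$
Z=(T,\hat X,\hat Y).
$$

Suppose that a value of $Z$ specifies $X$ or $Y$. The density then depends on the data of one party only. So $(M_0,M_1)$ and $(C,\hat M)$ are independent given this value, under the true law.

Now consider $Z=(t,*,*)$. For each value $\alpha$ of $(M_0,M_1)$, let
$$
w_\alpha(x)=\Pr\nolimits_0\bigl(X=x,\ (M_0,M_1)=\alpha\mid T=t\bigr)\,\mathbf 1\{x\text{ is not heavy}\}.
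$$
Define $w'_\beta(y)$ likewise for each value $\beta$ of $(C,\hat M)$. The true probability of $\bigl((t,*,*),\alpha,\beta\bigr)$ is
$$
\frac{\Pr_0(T=t)}{\nu}\Bigl[\sum_xw_\alpha(x)\sum_yw'_\beta(y)+\sum_{x,y}w_\alpha(x)w'_\beta(y)G(x,y)\Bigr].
$$
By (4), the last sum has absolute value at most $\delta$. Deleting it for all $t$ and all sixteen pairs $(\alpha,\beta)$ changes the law by at most $16\delta/\nu$ in $\ell_1$ norm. The resulting measure is a product on each value of $Z$. After normalization, it satisfies Lemma 1(i) with
$$
\eta\le\frac{16\delta}{1-\delta}<0.0161.
$$

*Leakage.* Let $\ell=\lceil\log m\rceil+30$, and draw a uniformly random function $h:[N]\to\{0,1\}^\ell$. Leak $h(X)$ to Bob.

Bob knows $T$ and $\hat Y$. He estimates $\hat X$ by the first heavy value whose hash is $h(X)$, or by $*$ if there is none. He errs only if a heavy value other than $X$ collides with $X$. Since $h$ is independent of $(X,T)$, this has probability at most $K2^{-\ell}<0.0075$. Alice proceeds symmetrically from $h(Y)$.

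Lemma 1 now gives $5\epsilon\ge1-0.0644-0.045$, so $\epsilon>1/6$. ∎

## Appendix C. Proof of Achievability for Theorem 3

In this appendix, entropies and leakage rates are measured in base $q$. Implied constants depend only on $B$ and the rate pair.

### A. Reduction to memoryless leakage

The telescoping argument below is the pinning lemma of [16], [17].

**Lemma 3.** *Let $u^n$ be uniform on $(\mathbb F_q^a)^n$. Let $\Lambda=(S,L)$, where $S$ is independent of $u^n$ and $L$ takes at most $q^{nt}$ values. Let $I_1,\dots,I_K$ be uniformly random distinct indices in $[n]$, independent of $(u^n,\Lambda)$. There is a variable $\Omega$ containing $\Lambda$ such that:*

*(i) The law of $\bigl(\Omega,(I_k,u_{I_k})_{k\le K}\bigr)$ is $O(Kn^{-1/4})$-close to a law with the same marginal on $\Omega$ under which the $K$ pairs are i.i.d. given $\Omega$.*

*(ii) With probability at least $1-1/n$ over $\Omega$, the conditional law of one such pair $(I,u)$ has $H(u|I)\ge a-t-O(n^{-1/2})$.*

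*Proof.* Replacing the indices by independent uniform ones costs at most $K^2/n$ in total variation. Let $I'_1,I'_2,\dots$ be further independent uniform indices, and put
$$
\Omega_p=\bigl(\Lambda,(I'_l,u_{I'_l})_{l\le p}\bigr),\qquad e(p)=H(u_{I_1}\mid I_1,\Omega_p).
$$
The sequence $e(p)$ is nonincreasing and lies in $[0,a]$.

Given $\Omega_p$ and the indices, compare the joint law of $u_{I_1},\dots,u_{I_K}$ with the product of its marginals. By the chain rule, the expected relative entropy between them is
$$
\sum_{k=0}^{K-1}\bigl(e(p)-e(p+k)\bigr).
$$
Let $R=\lceil\sqrt n\rceil$. Averaging over $0\le p<R$, the sums telescope and give at most $aK^2/R$. Choose $p<R$ attaining this bound, and set $\Omega=\Omega_p$. Pinsker's inequality proves (i), with the law in which $I$ is uniform and $u$ follows the posterior of $u_I$ given $\Omega$.

Given $S$ and the indices $I'_l$, the rest of $\Omega$ takes at most $q^{nt+aR}$ values. With probability at least $1-1/n$, the observed value has conditional probability at least $q^{-nt-aR}/n$. In that case every value of $u^n$ has posterior probability at most $n\,q^{-na+nt+aR}$. Hence
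$$
\frac1n\sum_iH(u_i\mid\Omega=\omega)\ge\frac1nH(u^n\mid\Omega=\omega)\ge a-t-\frac{aR+\log_qn}{n},
$$
which proves (ii). ∎

### B. The profile of a memoryless leakage

**Lemma 4.** *Fix $J\ge1$ and a pair of finite variables $(u,E)$ with $u\in\mathbb F_q^a$. There are subspaces $U_1,\dots,U_J$ with*
$$
\frac1J\sum_j\dim U_j\ge H(u|E)-\frac aJ \tag{5}
$$
*and the following property. Take $N$ independent copies $(u_i,E_i)$ and an independent uniform $A\in GL_N(\mathbb F_q)$, and put $\bar u_l=\sum_iA_{il}u_i$. If $1\le k\le\bigl(\frac jJ-\frac1{4J}\bigr)N$, then the laws of*
$$
(E^N,A,\bar u_1,\dots,\bar u_{k-1},\bar u_k-w),\qquad w\in U_j,
$$
*are all $O(1/N)$-close to one law. The constant depends only on $q$, $a$ and $J$.*

*Proof.* For a subspace $U$, put $f(U)=H(u\mid E,\,u\bmod U)$. Let
$$
\Phi(\theta)=\max_U\{f(U)-\theta\dim U\},
$$
and let $U_j$ attain the maximum at $\theta=j/J$.

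Since $f(U)\le\dim U$, we have $\Phi(1)=0$. Taking $U=\mathbb F_q^a$ gives $\Phi(1/J)\ge H(u|E)-a/J$. Using $U_j$ at the next value of $\theta$ gives
$$
\Phi\Bigl(\frac{j+1}J\Bigr)\ge\Phi\Bigl(\frac jJ\Bigr)-\frac{\dim U_j}J.
$$
Summing over $j<J$ proves (5).

Now fix $U=U_j$, $\theta=j/J$ and $\kappa=1/(8J)$. Let $\pi_i$ be the image of $u_i$ under a fixed linear projection onto $U$, and put $F_i=(E_i,u_i-\pi_i)$. For a proper subspace $U'\subset U$, write $\Delta(U')=\dim U-\dim U'$. Maximality of $U$ gives
$$
H(\pi_i\bmod U'\mid F_i)=f(U)-f(U')\ge\theta\,\Delta(U').
$$
The variance of conditional self-information is bounded in terms of the alphabet of $\pi_i$ alone. So, by Chebyshev's inequality, except with probability $O(1/N)$,
$$
P(\pi^N\bmod U'\mid F^N)\le q^{-N(\theta-\kappa)\Delta(U')}\quad\text{for all proper }U'\subset U. \tag{6}
$$
Condition on $F^N$. Restrict the law of $\pi^N$ to the sequences satisfying (6), and let $\mu$ be their total mass.

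Suppose first that the first $k$ columns of $A$ are independent and uniform. Put $\bar\pi_l=\sum_iA_{il}\pi_i$. If the coordinatewise differences of two sequences span $U'$, the two sequences give the same $(\bar\pi_1,\dots,\bar\pi_k)$ with probability $q^{-k\dim U'}$. By (6), the expected collision probability of the restricted image is therefore at most
$$
\mu^2q^{-k\dim U}+\sum_{U'\subsetneq U}q^{-N(\theta-\kappa)\Delta(U')}\,q^{-k\dim U'}.
$$
Since $k\le N(\theta-2\kappa)$, this is at most $q^{-k\dim U}\bigl(\mu^2+O(q^{-\kappa N})\bigr)$. By Cauchy–Schwarz, the restricted image has expected $\ell_1$ distance $O(q^{-\kappa N/2})$ from $\mu$ times the uniform law on $U^k$.

The first $k$ columns of a uniform invertible matrix are $q^{k-N}$-close to independent uniform columns. Its other columns can be generated from them with fresh randomness. Hence $(\bar\pi_1,\dots,\bar\pi_k)$ is $O(1/N)$-close to being uniform on $U^k$ and independent of $(F^N,A)$.

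Finally, $\bar u_l-\bar\pi_l$ is a function of $(F^N,A)$, and the uniform law on $U^k$ is invariant under translation. This proves the lemma. ∎

### C. The protocol

*Profiles.* The region $\mathcal I(B)$ is closed. So there are $\delta>0$ and $J$ such that
$$
\Bigl(t_A+\delta+\frac bJ,\ t_B+\delta+\frac aJ\Bigr)\notin\mathcal I(B). \tag{7}
$$
Let $\mathcal S$ and $\mathcal S'$ be the finite sets of sequences of subspaces $\sigma=(U_1,\dots,U_J)$ and $\sigma'=(V_1,\dots,V_J)$ satisfying, respectively,
$$
\frac1J\sum_j\dim U_j\ge a-t_B-\delta-\frac aJ,\qquad \frac1J\sum_j\dim V_j\ge b-t_A-\delta-\frac bJ.
$$

For each $(\sigma,\sigma')$, some pair $(U_j,V_{J+1-j})$ is not isotropic. Otherwise, the average of the corresponding $J$ points of $\mathcal I(B)$ would contradict (7). For each $(\sigma,\sigma')$, fix such a $j$. Fix also $e\in U_j$, $e'\in V_{J+1-j}$ and a linear form $\varphi$ such that $\beta=\varphi\circ B$ satisfies $\beta(e,e')=1$.

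*Splitting the inputs.* Let $N=\Theta(n^{1/8})$ be a multiple of $2J$, with $N\ge4J$. Bob samples $K=|\mathcal S||\mathcal S'|N$ distinct copies uniformly and announces their indices. They form one block of $N$ copies for each pair $(\sigma,\sigma')$.

The parties choose uniformly random additive sharings in $\mathbb F_q$,
$$
m_1-m_0=\sum_{\sigma\in\mathcal S}x_\sigma,\qquad c=\sum_{\sigma'\in\mathcal S'}y_{\sigma'}.
$$
This is the usual combiner based on replicated sharing; see [18] for OT combiners against general adversary structures.

*One block.* As in [2], we use a random linear code and its dual. In block $(\sigma,\sigma')$, put $k=(2j-1)N/(2J)$. Bob chooses a uniform $A\in GL_N(\mathbb F_q)$. Numbering the copies in the block from $1$ to $N$, define
$$
\bar u_l=\sum_iA_{il}u_i,\qquad \bar v_l=\sum_i(A^{-\mathsf T})_{il}v_i.
$$
Then
$$
\sum_l\beta(\bar u_l,\bar v_l)=\sum_i\beta(u_i,v_i)=\sum_i\varphi(r_i)+\sum_i\varphi(s_i). \tag{8}
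$$
Bob sends $A$, the vectors $\bar v_l$ for $l>k$, and $g'=\bar v_k-y_{\sigma'}e'$. Alice sends the vectors $\bar u_l$ for $l<k$, and $g=\bar u_k-x_\sigma e$. They compute, respectively,
$$
\alpha=\sum_i\varphi(r_i)-\sum_{l>k}\beta(\bar u_l,\bar v_l)-x_\sigma\beta(e,g'),
$$
$$
\alpha'=\sum_i\varphi(s_i)-\sum_{l<k}\beta(\bar u_l,\bar v_l)-y_{\sigma'}\beta(g,e')-\beta(g,g').
$$
Expanding $\beta(x_\sigma e+g,\ y_{\sigma'}e'+g')$ in (8) gives $\alpha+\alpha'=x_\sigma y_{\sigma'}$.

*Output.* Alice also sends $m_0+\sum\alpha$, where the sum is over all blocks. Bob adds $\sum\alpha'$ and obtains
$$
m_0+c(m_1-m_0)=m_c.
$$
All of Bob's data fit in a first message, and all of Alice's in a second.

### D. Privacy

Suppose that Bob is corrupt. Alice's last symbol equals $m_c-\sum\alpha'$, which is determined by $m_c$ and the rest of his view. It therefore suffices to show that the rest of his view is nearly independent of $m_1-m_0$.

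Bob's share is independent of $u^n$. Apply Lemma 3 with $\Lambda$ equal to his share and leakage, and give him $\Omega$ as well. At a cost of $O(Kn^{-1/4}+1/n)$, we may assume that the sampled pairs $(I,u)$ are i.i.d. given $\Omega$, with $H(u|I)\ge a-t_B-\delta$.

Fix such a value of $\Omega$. Lemma 4 with $E=I$ gives a profile $\sigma^*\in\mathcal S$. The blocks are now independent.

In each block $(\sigma^*,\sigma')$, we have $x_{\sigma^*}e\in U_j$ and $k=\bigl(\frac jJ-\frac1{2J}\bigr)N$. By Lemma 4, the indices, the matrix and Alice's vectors in that block are $O(1/N)$-close to a law that does not depend on $x_{\sigma^*}$. The other blocks involve only the shares $x_\sigma$ with $\sigma\ne\sigma^*$, which are jointly independent of $m_1-m_0$. The total error is thus
$$
O(1/N+Kn^{-1/4})=O(n^{-1/8}).
$$

For a corrupt Alice, apply the same argument to $v^n$. The matrix $A^{-\mathsf T}$ is uniform in $GL_N(\mathbb F_q)$, and Bob uses its last $N-k+1$ columns. Since $N\ge4J$,
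$$
N-k+1\le\Bigl(\frac{J+1-j}J-\frac1{4J}\Bigr)N.
$$
So Lemma 4, with the columns in reverse order, hides every shift of $\bar v_k$ by an element of $V_{J+1-j}$. One share of $c$ stays hidden in all the blocks that use it, and therefore $c$ stays hidden. ∎

## Appendix D. Proof of Theorem 4

For $X-W-Y$, we have
$$
I(W;Y|X)=H(Y|X)-H(Y|W),\qquad I(W;X|Y)=H(X|Y)-H(X|W).
$$
Put $h_A=H(Y|X)-t_A$. Then
$$
\gamma:=H(X|Y)-\Gamma(t_A)=\max\{H(X|W):\ X-W-Y,\ H(Y|W)\ge h_A\}. \tag{9}
$$

### A. The strings that Alice can open

**Lemma 5.** *For every $\delta>0$ there is $\zeta>0$ with the following property. Let $Q$ be a measure on $\mathcal Y^n$ of mass at most one, with $Q(y^n)\le2^{-n(h_A-\zeta)}$ for all $y^n$. Then the set*
$$
\mathcal L=\bigl\{x^n:\ Q\{y^n:(x^n,y^n)\text{ is }\zeta\text{-typical}\}\ge2^{-n\zeta}\bigr\}
$$
*has at most $2^{n(\gamma+\delta)}$ elements.*

*Proof.* Suppose that $\mathcal L$ is nonempty, and draw $\tilde X^n$ uniformly from it. Draw $\tilde Y^n$ from $Q$ conditioned on being $\zeta$-typical with $\tilde X^n$. The conditional law of $\tilde Y^n$ is at most $2^{n\zeta}Q$. Hence
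$$
I(\tilde X^n;\tilde Y^n)\le n\zeta,\qquad H(\tilde Y^n|\tilde X^n)\ge n(h_A-2\zeta).
$$
Let $i$ be uniform on $[n]$, and put $W=(i,\tilde X^{i-1},\tilde Y^{i-1})$, $X'=\tilde X_i$ and $Y'=\tilde Y_i$. The chain rule gives
$$
nH(X'|W)\ge H(\tilde X^n|\tilde Y^n)\ge\log|\mathcal L|-n\zeta,
$$
$$
nH(Y'|W)\ge H(\tilde Y^n|\tilde X^n),\qquad nI(X';Y'|W)\le I(\tilde X^n;\tilde Y^n).
$$
The law of $(X',Y')$ is within $\zeta$ of $P$ in each entry. By Carathéodory's theorem, we may bound the alphabet of $W$ while preserving this law and the three information quantities.

If the lemma failed along a sequence $\zeta\to0$, a limit point would satisfy $X-W-Y$, $H(Y|W)\ge h_A$ and $H(X|W)\ge\gamma+\delta$. This contradicts (9). ∎

### B. Achievability

Fix $\delta>0$, the corresponding $\zeta$, and a rate $0<R<\Gamma(t_A)-t_B-4\delta$. The commit phase has three steps:

1. Bob sends a uniformly random function $h_1$ on $\mathcal X^n$ with $\lceil n(\gamma+2\delta)\rceil$ output bits. Alice returns $h_1(X^n)$.
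2. Bob sends a uniformly random function $h_2$ with $\lceil n\delta\rceil$ output bits. Alice returns $h_2(X^n)$.
3. Alice sends a random universal hash function $h_3$ and $M\oplus h_3(X^n)$, where $M$ is her message.

To open, Alice sends $M$ and $X^n$. Bob checks the three values and the $\zeta$-typicality of $(X^n,Y^n)$. Honest openings are accepted with probability tending to one.

*Hiding.* Apart from functions that he chose himself, Bob learns at most $n(t_B+\gamma+3\delta)+2$ bits before step 3. Given his view, $X^n$ therefore has smooth min-entropy at least $n\bigl(H(X|Y)-t_B-\gamma-4\delta\bigr)$, with vanishing smoothing parameter. By (9), this exceeds $nR$ by a linear amount. The leftover hash lemma [19] shows that $h_3(X^n)$ is $o(1)$-close to uniform given $h_3$ and his view.

*Binding.* Let $L$ be Alice's leakage. We have
$$
P(y^n|x^n,L)\le\frac{P(y^n|x^n)}{P(L|x^n)}.
$$
So, with probability $1-o(1)$, the true $Y^n$ has posterior probability at most $2^{-n(h_A-\zeta)}$. Let $Q$ be the posterior restricted to such sequences, and let $\mathcal L$ be as in Lemma 5. This list is fixed before $h_1$ is drawn.

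Bob's messages are independent of the shares, so Alice's openings are independent of $Y^n$ given $(X^n,L)$. An opening outside $\mathcal L$ is therefore accepted with probability $o(1)$.

Fix an integer $p>(\gamma+\delta)/\delta$. The probability that $p+1$ elements of $\mathcal L$ have the same value under $h_1$ is at most
$$
|\mathcal L|^{p+1}2^{-pn(\gamma+2\delta)}\le2^{n(\gamma+\delta-p\delta)}=o(1).
$$
Otherwise, at most $p$ elements of $\mathcal L$ agree with Alice's first reply. The function $h_2$ separates them, except with probability at most $p^22^{-n\delta}$. Openings of different messages require different strings, so the protocol is binding. Letting $\delta\to0$ proves achievability.

### C. Converse

If $t_A>0$, fix $0\le t'<t_A$. If $t_A=0$, put $t'=0$. Let $W$ attain $\Gamma(t')$.

Let $E$ equal $W$ with probability $\lambda$, and be an erasure symbol otherwise. Choose $\lambda\in[0,1]$ with $\lambda\Gamma(t')<t_B$, or $\lambda=0$ if $t_B=0$. Then
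$$
I(E;X|Y)=\lambda\Gamma(t'),\qquad I(X;W|Y,E)=(1-\lambda)\Gamma(t').
$$
By Lemma 2, a corrupt Alice can simulate $W^n$ and a corrupt Bob can simulate $E^n$.

Run the commit phase honestly with a uniform message $M$. Let $S_A$ consist of $M$, $X^n$ and Alice's coins. Let $S_B$ consist of $Y^n$, $E^n$ and Bob's coins.

Given $(W^n,T)$, the variable $S_A$ is independent of Bob's share and coins. Alice can draw a fresh copy $S'_A$ from its conditional law, with message $M'$. The opening computed from $S'_A$ is accepted with probability $1-o(1)$, as is the honest one. Binding forces $\Pr(M'\ne M)=o(1)$. By Fano's inequality,
$$
H(M|W^n,T)=o(n).
$$
Hiding gives $H(M|S_B,T)\ge nR-o(n)$. Therefore,
$$
\begin{aligned}
nR-o(n)&\le I(M;W^n|S_B,T)\\
&\le I(S_A,T;W^n|S_B)\\
&\overset{(a)}{=}I(S_A;W^n|S_B)\\
&\overset{(b)}{=}n(1-\lambda)\Gamma(t').
\end{aligned}
$$
Here $(a)$ holds because $T$ is a function of $(S_A,S_B)$, and $(b)$ because the message and the coins are independent of the sources.

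Optimizing $\lambda$ gives $R\le\max\{\Gamma(t')-t_B,0\}$. The function $\Gamma$ is finite and convex on $[0,\infty)$, so it is continuous on $(0,\infty)$. Letting $t'\to t_A$ completes the proof. ∎
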